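\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\del}{\partial}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title{The Betti numbers that force formality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an explicit numerical condition on the Betti numbers of a closed orientable manifold which implies formality, with no restriction on dimension or connectivity. It contains the theorems of Miller and Cavalcanti and answers a question of Fern\'andez and Mu\~noz. The condition is optimal: any Betti numbers that violate it belong to a nonformal Poincar\'e duality algebra and, if the Euler characteristic is even, to a nonformal smooth manifold. An example in dimension $88$ shows that the parity hypothesis cannot be dropped from the last statement.
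\end{abstract}

\maketitle

\section*{Introduction}

Miller \cite{Mi} proved that closed orientable $k$-connected manifolds are formal up to dimension $4k+2$, and Cavalcanti \cite{Ca} showed that the hypothesis $b_{k+1}=1$ raises this bound to $4k+4$. Neither bound can be improved as it stands \cite{DR,FM2}: Fern\'andez and Mu\~noz \cite{FM1,FM2} found all triples $(n,k,b_{k+1})$ that occur for nonformal $k$-connected $n$-manifolds. They also proved formality for $b_{k+1}=1$, $b_{k+2}=0$ and $n\le 4k+6$, and asked what happens if $b_{k+2}=1$. Later work gave complete obstructions to formality up to dimension $5k+3$ \cite{CN,NN}, and vanishing theorems for higher operations in terms of $n$, $k$ and $b_{k+1}$ \cite{Zh,FL,Le}.

Here we take all the Betti numbers into account, in every dimension. Our manifolds are smooth, closed, connected, orientable and of dimension $n\ge3$. They need not be simply connected. A \emph{Betti sequence} is a sequence of nonnegative integers $b_0,\dots,b_n$ with $b_0=1$, $b_j=b_{n-j}$, and $b_{n/2}$ even if $n\equiv2\pmod 4$. For each $0<j<n$ take $b_j$ \emph{letters} of \emph{degree} $j$, and give a letter $x$ of degree $j$ the \emph{weight} $|x|=j-1$. We consider ordinary commutative monomials in the letters. The \emph{length} of a monomial is its number of factors, and its weight is the sum of their weights.

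\begin{definition}
A monomial of length at least $4$ is \emph{admissible} if it involves at least three different letters, or if it is $x^ay^c$ with $x\neq y$ and $a\ge c\ge2$, other than
\[
x^ay^2\ \text{ with } a+\fl{a/2}|x|+|y| \text{ odd},\qquad\quad x^4y^3\ \text{ with } |y| \text{ even}.
\]
An admissible monomial of weight $n-3$ is \emph{critical}, with one proviso: if $b_{n/2}=1$ and the monomial contains the letter $z$ of degree $n/2$, we require it to be of the form $zw^2$ for a monomial $w$ of odd weight.
\end{definition}

By a \emph{Poincar\'e DGA} we mean a commutative differential graded algebra over $\Q$ whose cohomology is connected, finite dimensional and satisfies Poincar\'e duality.

\begin{theorem}\label{T:formal}
A manifold, or a Poincar\'e DGA, whose Betti sequence has no critical monomial is formal.
\end{theorem}

\begin{theorem}\label{T:sharp}
Let $b$ be a Betti sequence which has a critical monomial.
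\begin{enumerate}
\item There is a nonformal Poincar\'e DGA with Betti numbers $b$.
\item If $\chi=\sum(-1)^jb_j$ is even, there is a nonformal manifold with Betti numbers $b$. It can be chosen with torsion-free homology, and $k$-connected if $b_1=\dots=b_k=0$.
\end{enumerate}
\end{theorem}

As $\chi$ is even unless $4$ divides $n$, the two theorems determine the Betti numbers of nonformal manifolds completely in all other dimensions. For odd $\chi$ the conclusion of (2) can fail, even when manifolds with Betti numbers $b$ exist (Example \ref{E:88}). We do not classify the sequences with odd $\chi$ for which it holds; that problem contains the existence problem for rational projective planes.

In the first two dimensions past Cavalcanti's bound the answer reads as follows. Together with Example \ref{E:b1}, which covers $k=0$, it settles the question in \cite{FM2}.

\begin{corollary}\label{C:next}
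Let $k\ge1$. A $k$-connected $n$-manifold with $b_{k+1}=1$ is formal if
\begin{enumerate}
\item $n=4k+5$ and $b_{k+2}\le1$; or
\item $n=4k+6$ and $b_{k+2}=0$; or
\item $n=4k+6$, $k\ge2$, $b_{k+2}=1$ and $b_{k+3}=0$.
\end{enumerate}
Every other Betti sequence in these two dimensions with $b_1=\dots=b_k=0$ and $b_{k+1}=1$ belongs to a nonformal $k$-connected manifold.
\end{corollary}

Several ingredients come from earlier work. We use Stasheff's normal form for the Lie model of a Poincar\'e duality space \cite{St} and Kontsevich's description of symplectic derivations by cyclic tensors \cite{Ko}. Cyclic models have been applied to theorems of Miller's type in \cite{MSZ,Le}. The list of admissible monomials is due to Crowley, Ferry and Skopenkov \cite{CFS}, who met it in deciding when a group of links of codimension greater than $2$ is finite. Our manifolds are modelled on Cochran's realization of Milnor invariants by iterated Bing doubles \cite{Co}, and the invariant that detects them on those of \cite{Or,CGO}.

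Section \ref{S:lie} collects the algebra we need, including a short proof of the result from \cite{CFS}. Theorem \ref{T:formal} is proved in Section \ref{S:formal} and Theorem \ref{T:sharp} in Section \ref{S:sharp}. Section \ref{S:ex} contains Corollary \ref{C:next}, other special cases and the example in dimension $88$.

\section{Lie models and cyclic tensors}\label{S:lie}

We work over $\Q$; formality over $\Q$ and over $\mathbb R$ are equivalent \cite{Su}. Let $W$ be a vector space with a finite basis of letters, graded by weight. Let $L(W)=\bigoplus_{s\geq 1} L_s$ be the free graded Lie algebra, decomposed by length and regarded as a subspace of the tensor algebra, and let $\widehat L(W)$ be its completion with respect to length. For a monomial $\alpha=\prod x^{\alpha_x}$ let $L_\alpha$ be the span of the brackets in which each $x$ occurs $\alpha_x$ times. Up to regrading, all of this depends only on the parities of the weights.

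We use two standard facts (see \cite{BMPZ,CFS}). First, if $\alpha$ has length $m$ and weight $|\alpha|$, then
\begin{equation}\label{E:witt}
\dim L_\alpha=\frac1m\sum_{r\mid\gcd(\alpha_x)}\mu(r)(-1)^{|\alpha|+|\alpha|/r}\frac{(m/r)!}{\prod(\alpha_x/r)!}.
\end{equation}
Second, once the letters are ordered, $L(W)$ has a basis whose lexicographically smallest words are the Lyndon words and the squares of the Lyndon words of odd weight, each occurring once. In particular, for $\alpha$ of length at least $3$, we have $L_\alpha=0$ exactly when $\alpha$ is a power of one letter. Recall also that no nonempty proper prefix of a Lyndon word is a suffix of it.

\begin{definition}
Let $D_m$ be the kernel of the bracket $W\otimes L_{m-1}\to L_m$, and let $D_\alpha\subset D_m$ be the component belonging to a monomial $\alpha$ of length $m$.
\end{definition}

The bracket sends $\Phi$ to $\Phi-\rho\Phi$, where $\rho$ moves the first letter of a word to the end, with the Koszul sign. So $D_m$ consists of the cyclically invariant tensors in $W\otimes L_{m-1}$.

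The bracket is onto, so $\dim D_\alpha=\sum_{x\mid\alpha}\dim L_{\alpha/x}-\dim L_\alpha$. Substitute \eqref{E:witt}, assuming $m\geq 3$. The terms with $r=1$ add up to the number $F$ below. For each $r\ge2$ at most one of the monomials $\alpha$, $\alpha/x$ is an $r$-th power, and if there is one, its term has absolute value $|\mu(r)|\varepsilon_r$, where
\begin{equation}\label{E:terms}
F=\frac{(m-2)!}{\prod\alpha_x!},\qquad\qquad
\varepsilon_r=\frac{(\sum\fl{\alpha_x/r}-1)!}{r\prod\fl{\alpha_x/r}!}.
\end{equation}

\begin{lemma}\label{L:basic}
Let $\alpha$ have length at least $3$.
\begin{enumerate}
\item If $\alpha_y=1$, then $\sum x\otimes l_x\mapsto l_y$ is an isomorphism $D_\alpha\to L_{\alpha/y}$.
\item If $\alpha'$ is obtained from $\alpha$ by identifying letters of equal parity, the induced map $D_\alpha\to D_{\alpha'}$ is onto.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map is injective by cyclic invariance. All terms with $r\ge2$ come from $\alpha/y$, and $F$ is the term $r=1$ of $\dim L_{\alpha/y}$, so the dimensions agree.

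(2) Given $\Phi\in D_{\alpha'}$, replace each letter by the sum of its preimages and take the component in $D_\alpha$. This maps to a positive multiple of $\Phi$.
\end{proof}

\begin{proposition}[Crowley, Ferry and Skopenkov \cite{CFS}]\label{P:adm}
For $\alpha$ of length at least $4$, $D_\alpha\ne0$ if and only if $\alpha$ is admissible.
\end{proposition}

\begin{proof}
If $\alpha=x^m$ then $D_\alpha\subset x\otimes L_{x^{m-1}}=0$. If some exponent is $1$, the claim follows from Lemma \ref{L:basic}(1). So assume that there are at least two letters and that all exponents are at least $2$.

Suppose $\alpha=\gamma y^2$ with $y\nmid\gamma$. Only $r=1,2$ contribute. Here $2F$ is the multinomial coefficient of the exponents $\gamma_x$, and $2\varepsilon_2$ is that of the numbers $\fl{\gamma_x/2}$. If $\gamma$ involves two or more letters, then $F>\varepsilon_2$ and $D_\alpha\neq0$. If $\gamma=x^a$, exactly one of $\alpha$, $\alpha/x$ is a square, and \eqref{E:witt} gives
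\[
\dim D_\alpha=\tfrac12\bigl(1+(-1)^{a+\fl{a/2}|x|+|y|}\bigr).
\]

Next let $\alpha=x^ay^c$ with $a\ge c\ge3$. Only divisors $r$ of $c$ or of $c-1$ contribute. For $c=3$ we have $F=(a+1)/6$, $\varepsilon_2=1/2$ and $\varepsilon_3=1/3$, so $D_\alpha\ne0$ if $a\ge5$. The dimension is $\frac23+\frac13$ for $a=3$, and $\frac56-\frac12(-1)^{|y|}-\frac13$ for $a=4$, as required. For $c=4$,
\[
\dim D_\alpha\ge\frac{(a+1)(a+2)}{24}-\frac{a+2}8-\frac13=\frac{a^2-12}{24}>0.
\]
For $c\ge5$ and a contributing $r\geq 2$ we have
\[
F=\frac1{c(c-1)}\prod_{i=1}^{c-2}\Bigl(1+\frac ai\Bigr),\qquad
\varepsilon_r\le\frac1{c-1}\prod_{j=1}^{\fl{c/r}-1}\Bigl(1+\frac a{rj}\Bigr).
\]
Every factor of the second product occurs in the first. Among the factors left over are those with $i=1,3$ if $r=2$, and those with $i=1,2$ and one of $i=3,4$ if $r\ge3$. Since $a\ge c$,
\[
\frac1F\sum_r\varepsilon_r\le\frac{3c}{(c+1)(c+3)}+\frac{8c(c-2)}{(c+1)(c+2)(c+4)}<\frac12+\frac12,
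\]
so $D_\alpha\ne0$.

Finally, suppose there are three or more letters, all with exponent at least $3$. Identify letters of equal parity until two remain. The result is $x^ay^c$ with $a\ge6$ and $c\ge3$, and Lemma \ref{L:basic}(2) gives $D_\alpha\neq0$.
\end{proof}

We now recall how a Poincar\'e DGA $\mathcal A$ of dimension $n$ is encoded by a Lie algebra. Let $W$ be the dual of $\bigoplus_{0<j<n}H^j(\mathcal A)$, with the dual of $H^j$ in weight $j-1$, and let $\tau$, of weight $n-1$, span the dual of $H^n$. The letters of the Introduction form a basis of $W$. The following is the dual form of the minimal model and rectification theorems for $C_\infty$-algebras \cite{Ka}, \cite[Chapters 10, 11, 13]{LV}.

\begin{theorem}\label{T:model}
There is a continuous differential $\del=\del_2+\del_3+\cdots$ of weight $-1$ on $\widehat L(W\oplus\Q\tau)$, where $\del_s$ is a derivation taking generators to brackets of length $s$ and $\del_2$ is dual to the cup product, such that the isomorphism class of this \emph{Lie model} determines, and is determined by, the quasi-isomorphism type of $\mathcal A$. The algebra $\mathcal A$ is formal if and only if its Lie model is isomorphic to the one with differential $\del_2$. Every differential of this shape is the Lie model of a DGA.
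\end{theorem}

By Poincar\'e duality, $\omega=\del_2\tau\in L_2(W)\subset W\otimes W$ is a nondegenerate tensor of weight $n-2$. For reasons of weight, $\tau$ does not occur in the differential of any generator.

If $\theta$ is a derivation with $\theta(W)\subset L_s(W)$, put $\Phi(\theta)=(1\otimes\theta)\omega\in W\otimes L_s$. By nondegeneracy, $\theta\mapsto\Phi(\theta)$ is a bijection onto $W\otimes L_s$. Since $\rho\omega=-\omega$, we have $\theta(\omega)=\Phi(\theta)-\rho\Phi(\theta)$, which is the bracket of $\Phi(\theta)$. Hence every element of $L_{s+1}$ has the form $\theta(\omega)$, and
\begin{equation}\label{E:sympl}
\theta(\omega)=0\iff\Phi(\theta)\in D_{s+1}.
\end{equation}

\begin{proposition}[cf.\ \cite{St}]\label{P:normal}
The Lie model can be chosen so that $\del\tau=\omega$. In such a model $\Phi(\del_s)$ is an element of $D_{s+1}$ of weight $n-3$, for every $s\geq 2$.
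\end{proposition}

\begin{proof}
Suppose $\del\tau=\omega+\omega_s+\cdots$, where $\omega_s\in L_s(W)$, $s\ge3$, and the dots stand for longer brackets. Write $\omega_s=\theta(\omega)$ with $\theta$ of weight $0$ and $\theta(W)\subset L_{s-1}$, and set $\theta\tau=0$. Replacing $\del$ by $e^{-\theta}\del e^{\theta}$ removes $\omega_s$ and keeps $\del_2$. These changes converge as $s\to\infty$. Once $\del\tau=\omega$ we have $\del\omega=0$, so $\del_s\omega=0$ for each $s$, and \eqref{E:sympl} applies.
\end{proof}

\section{Formality from Betti numbers}\label{S:formal}

Letters of weight $0$ are dealt with by the following observation.

\begin{lemma}\label{L:b1}
Let $b_1>0$ and $n\ge5$. If there is a monomial of weight $n-3$, there is an admissible one. If the first has no letter of degree $n/2$, the second can be chosen to have none.
\end{lemma}

\begin{proof}
Let $t$ have weight $0$, and let $u$ be the given monomial with its letters of weight $0$ deleted. If $u$ has length $1$, then $b_2=b_{n-2}>0$ and we replace $u$ by $y^{n-3}$ with $|y|=1$. If $u$ involves two different letters, take $t^2u$. If $u=y^c$ with $c\ge3$, take $t^cy^c$. If $u=y^2$, one of $t^2y^2$ and $t^3y^2$ is admissible.
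\end{proof}

\begin{proof}[Proof of Theorem \ref{T:formal}]
Take a Lie model as in Proposition \ref{P:normal} and put $\Phi=\sum_s\Phi(\del_s)$. It suffices to show that $\Phi$ has no terms of length at least $4$, since then $\del=\del_2$. By Proposition \ref{P:adm}, such terms can only belong to admissible monomials of weight $n-3$. This finishes the proof unless $b_{n/2}=1$.

So let $b_{n/2}=1$, let $z$ be the letter of degree $n/2$, and put $l=\del z=l_2+l_3+\cdots$, with $l_s\in L_s$. For reasons of weight, $z$ does not occur in $l$ and occurs at most once in each word of $\Phi$. Write $\Phi=\Phi'+\Phi''$, where $\Phi'$ collects the words without $z$. By cyclic invariance, $\Phi''$ is a nonzero constant times the sum of all rotations of the tensors $z\otimes l_s$. By hypothesis, $\Phi'$ has only terms of length $3$. If $b_1>0$ then in fact $\Phi'=0$: this follows from Lemma \ref{L:b1} for $n\ge5$, while for $n=4$ every monomial of weight $1$ contains $z$.

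Assume, for a contradiction, that $l\ne l_2$. If $b_1=0$, then $l$ is a finite sum and we let $s\ge3$ be the largest index with $l_s\ne0$. If $b_1>0$, we let $s\ge2$ be the smallest such index.

The equation $\del^2=0$ gives $(1\otimes\del)\Phi=0$, where $\del$ acts on all letters of a word but the first. Consider the words of length $2s$ without $z$ in this equation. None of them comes from $\Phi'$. This is clear if $b_1>0$. If $b_1=0$, then for each letter $y\ne z$ the part of $\del y$ without $z$ is determined by $\Phi'$ and so is quadratic, and $\Phi'$ contributes only in length $4<2s$. The words coming from $\Phi''$ arise by substituting $l$ for $z$. By the choice of $s$, we obtain
\[
E_1+\dots+E_s=0,
\]
where $E_j$ is obtained from the rotation of $z\otimes l_s$ with $j$ letters before $z$ by substituting $l_s$ for $z$, with signs. The words occurring in $E_j$ are exactly the words $v_2v'v_1$ such that $v_1v_2$ and $v'$ occur in $l_s$ and $v_2$ has length $j$. There is no cancellation inside $E_j$, because such a word determines $v_1$, $v_2$ and $v'$.

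Let $v$ be the lexicographically smallest word of $l_s$. The smallest word of $E_j$ has $v$ in positions $j+1,\dots,j+s$. The smallest word occurring in any of the $E_j$ must cancel, so it is the smallest word of two of them, say $E_j$ and $E_{j'}$ with $0<j'-j<s$. Thus $v$ overlaps itself and is not a Lyndon word. As $l_s$ is a Lie element, $v=ww$ for a Lyndon word $w$ of odd weight.

If $w$ has length at least $2$, it involves two different letters, and $zw^2$ is a critical monomial. Otherwise $s=2$, so there is a letter $t$ of weight $0$, and $z(tw)^2$ is critical. Both cases contradict the hypothesis.
\end{proof}

\begin{remark}
Propositions \ref{P:adm} and \ref{P:normal} also show that in a suitable minimal $C_\infty$-model the operation with $s\ge3$ inputs vanishes unless there is an admissible monomial of length $s+1$ and weight $n-3$. This recovers the existence of the models with vanishing higher operations found in \cite{Zh,FL,Le}.
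\end{remark}

\section{Nonformal manifolds with prescribed Betti numbers}\label{S:sharp}

Fix a Betti sequence and a critical monomial $\alpha$ of length $m$. Two letters of complementary degrees have total weight $n-2$. Hence $\alpha$ does not have two factors of complementary degrees, and a letter repeated in $\alpha$ has degree at most $(n-1)/2$.

\begin{proof}[Proof of Theorem \ref{T:sharp}(1)]
Group the letters into pairs $x,x^*$ of complementary degrees, with one letter $z$ of degree $n/2$ left over if $\chi$ is odd. Put $\omega=\sum[x,x^*]$, adding $\frac12[z,z]$ in that case, and set $\del\tau=\omega$. Unless $b_{n/2}=1$, we can arrange that $z$ does not occur in $\alpha$.

If $z$ does not occur in $\alpha$, choose $0\ne\Phi\in D_\alpha$ and define $\del$ on $W$ by $\Phi(\del)=\Phi$. Then $\del\omega=0$ by \eqref{E:sympl}. Also $\del$ kills the letters of $\alpha$ and maps $W$ into the subalgebra they generate. So $\del^2=0$.

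Otherwise $\alpha=zw^2$, where $w$ has odd weight and involves at least two letters. Name the pairs so that the letters of $w$ are unstarred. Choose $0\ne u\in L_w$, and write $u=\sum x\,r_x$ in the tensor algebra, which acts on $L(W)$ by the adjoint representation. Define
\[
\del z=[u,u],\qquad \del x=0,\qquad \del x^*=-2(-1)^{|x|}\,r_x\cdot[u,z].
\]
Then $\del\omega=[[u,u],z]-2[u,[u,z]]=0$, and $\del^2x^*=0$ because $[u,[u,u]]=0$. So again $\del^2=0$, and $\del z\ne0$.

In both cases $\del_2$ vanishes on $W$, hence on all elements of weight at most $n-2$, while $\del$ does not. By Theorem \ref{T:model} we have the Lie model of a nonformal Poincar\'e DGA.
\end{proof}

For part (2) we first define a bordism invariant that obstructs formality. We then build manifolds for monomials without repeated letters, and finally identify letters by surgery.

\subsection*{A bordism invariant}
Let $\mathfrak n_s$ be the quotient of $L(W)$ by the brackets of length greater than $s$ and the elements of weight greater than $n-3$. Its Chevalley--Eilenberg algebra $\mathcal C_s$ is freely generated by the coefficients of a tautological element $A=A_1+\dots+A_s\in\mathcal C_s\otimes\mathfrak n_s$. Here $A_j$ is the part of length $j$, the coefficient of a bracket of weight $i$ has degree $i+1$, and $dA+\frac12[A,A]=0$. Let $B_s=B_s(W)$ be the spatial realization of $\mathcal C_s$. It is natural in $W$ and has the following standard properties \cite{Su,BG}.
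\begin{itemize}
\item $B_s$ is a nilpotent rational space with minimal model $\mathcal C_s$, and $\pi_{i+1}(B_s)$ is the part of $\mathfrak n_s$ of weight $i$. Whitehead products, including those that involve $\pi_1$, agree with brackets up to sign and longer brackets. In particular, a change of base path alters a class only by longer brackets.
\item $B_s\to B_{s-1}$ is a principal fibration. Its fibre is a product of Eilenberg--MacLane spaces whose homotopy is the part of $\mathfrak n_s$ of length $s$, and its $k$-invariant is, up to sign, $\kappa_s=\frac12\sum_{i+j=s}[A_i,A_j]$.
\end{itemize}
For an oriented $n$-manifold $M$ and a map $f\colon M\to B_{m-2}$, put
\[
J(M,f)=\int_Mf^*(A_1\otimes\kappa_{m-1})\in W\otimes L_{m-1}.
\]
This element has weight $n-3$, is natural in $W$ and depends only on the oriented bordism class of $f$.

\begin{lemma}\label{L:J}
We have $J(M,f)\in D_m$. If $J(M,f)\ne0$ and all products of three classes of positive degree vanish in $H^*(M)$, then $M$ is not formal.
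\end{lemma}

\begin{proof}
Compute $R=dA+\frac12[A,A]$ in $\mathcal C_{m-2}\otimes\mathfrak n_m$. Then $R=\kappa_{m-1}+R_m$ with $R_m$ of length $m$. The Bianchi identity $dR+[A,R]=0$ gives $[A_1,\kappa_{m-1}]=-dR_m$, so the bracket of $J$ is zero.

If $M$ is formal, the lifting property of Sullivan algebras shows that $f^*$ is induced by a DGA map $\mathcal C_{m-2}\to H^*(M)$. The coefficients of $A_1\otimes\kappa_{m-1}$ are cubic in the generators, so this map kills them.
\end{proof}

\subsection*{Manifolds from trees}
Regard the $m$ factors of $\alpha$ as distinct letters $x_1,\dots,x_m$, of degrees $d_1,\dots,d_m$, spanning a space $\widetilde W$. Let $T$ be a trivalent tree with leaves $x_1,\dots,x_m$. For an oriented edge $e$, the branch to which $e$ points defines, up to sign, an iterated bracket $u_e$ of its leaves. Put $d(e)=|u_e|+1$, and let $\bar e$ be the reversed edge. Since $\alpha$ has weight $n-3$,
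\[
d(e)+d(\bar e)=n-1,\qquad d(e_1)+d(e_2)+d(e_3)=n
\]
whenever $e_1,e_2,e_3$ are the edges leaving a trivalent vertex. In particular $1\le d(e)\le n-2$.

To such a vertex we assign $Q=S_1\times S_2\times S_3$, where $S_j$ is a sphere of dimension $d(e_j)$. Choose distinct points $p_j,q_j,r_j\in S_j$. The spheres
\[
K_1=S_1\times p_2\times q_3,\qquad K_2=q_1\times S_2\times p_3,\qquad K_3=p_1\times q_2\times S_3
\]
are disjoint. Let $P$ be the complement of thin open product neighbourhoods of them. The boundary of the $j$-th neighbourhood is a product of spheres $\sigma_{e_j}\times\sigma_{\bar e_j}$, where $\sigma_{e_j}$ is parallel to $K_j$ and $\sigma_{\bar e_j}$ is the normal sphere. Thus $\sigma_e$ always has dimension $d(e)$.

For each inner edge $e$, glue the pieces $P$ at its two ends along $\sigma_e\times\sigma_{\bar e}$, matching the factors of the same name. Call the result $C$. If $e$ points to the leaf $x_i$, write $\sigma_i=\sigma_e$, $\bar\sigma_i=\sigma_{\bar e}$ and $l_i=u_{\bar e}$. So $l_i$ is a bracket of the $m-1$ letters other than $x_i$. Put back the neighbourhoods $N_i=\sigma_i\times D^{n-d_i}$ belonging to the leaves. This gives a closed manifold $M_T=C\cup N_1\cup\dots\cup N_m$, which is orientable because $T$ is a tree.

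\begin{lemma}\label{L:tree}
\begin{enumerate}
\item If $e_1,e_2,e_3$ leave a vertex, then $\sigma_{\bar e_1}$ is freely homotopic in $P$ to a Whitehead product of spheres freely homotopic to $\sigma_{e_2}$ and $\sigma_{e_3}$, up to orientation.
\item $M_T$ has the integral homology groups of $\#_i\,(S^{d_i}\times S^{n-d_i})$. The $\sigma_i$ form part of a basis, and they span the image of $\widetilde H_*(C)$.
\item If all $d_i\ge2$, then $M_T$ is simply connected.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The slice $r_1\times S_2\times S_3$ meets $K_1$ once and misses $K_2$ and $K_3$. So $\sigma_{\bar e_1}$ bounds the punctured slice, and is homotopic in it to the Whitehead product of $r_1\times S_2\times r_3$ and $r_1\times r_2\times S_3$. A sphere $s_1\times S_2\times s_3$ misses all the $K_j$ exactly when $(s_1,s_3)$ lies in
\[
(S_1\setminus p_1)\times(S_3\setminus q_3)\setminus\{(q_1,p_3)\}.
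\]
This set is connected, so $r_1\times S_2\times r_3$ is homotopic to $\sigma_{e_2}$. The same argument applies to $\sigma_{e_3}$.

(2) In degrees $0<j<n$ the homology of $Q$ has a basis consisting of the three $K$'s and the three slices. The map to $H_j(Q,P)$ kills the former and takes the latter to a basis. So in degrees $0<j<n-1$ the homology of $P$ is free on $\sigma_{e_1},\sigma_{e_2},\sigma_{e_3}$, and $H_{n-1}(P)$ is generated by the boundary components. By (1), the normal spheres are null-homologous in $P$.

The Mayer--Vietoris sequence now shows that the homology of $C$ in degrees $0<j<n-1$ is free on the $\sigma_i$, and that $H_{n-1}(C)$ is generated by the hypersurfaces $\sigma_e\times\sigma_{\bar e}$. These separate $M_T$, so they are null-homologous there. Below degree $n$, the group $H_*(M_T,C)$ is free on the normal discs $D^{n-d_i}$, whose boundaries $\bar\sigma_i$ are null-homologous in $C$. The exact sequence of $(M_T,C)$ gives the claim.

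(3) In this case all $d(e)\ge2$, so each $Q$ is simply connected and the $K_j$ have codimension at least $4$. Apply van Kampen's theorem.
\end{proof}

Fix a base point in $C$ and a path in $C$ from it to each $\sigma_i$.

\begin{proposition}\label{P:tree}
There is a based map $f\colon M_T\to B_{m-2}(\widetilde W)$ with $f_*\sigma_i=x_i$ for all $i$, and $J(M_T,f)=\sum_i\pm\,x_i\otimes l_i$.
\end{proposition}

\begin{proof}
Cohomology classes dual to the $\sigma_i$ give a map to $B_1$ with $\sigma_i\mapsto x_i$. Suppose we have $f\colon M_T\to B_{s-1}$ with $f_*\sigma_i=x_i$, where $2\le s\le m-1$. The class $f^*\kappa_s$ vanishes on $\sigma_i$, since $x_i$ lifts to $B_s$. By Lemma \ref{L:tree}(2) it therefore vanishes on $C$, and $f|_C$ has a lift $g\colon C\to B_s$. A lift can be modified by any map from $C$ to the fibre. As the $\sigma_i$ are independent in $H_*(C)$, we can arrange that $g_*\sigma_i=x_i$.

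By Lemma \ref{L:tree}(1) and induction on the size of the branch, $g_*\sigma_e=\pm u_e$ modulo longer brackets, for every oriented edge $e$. Hence $g_*\bar\sigma_i=0$ if $s\le m-2$, and $g_*\bar\sigma_i=\pm l_i$ if $s=m-1$.

The obstruction to extending $g$ to a lift of $f$ is a class on the pair $(M_T,C)$ which maps to $f^*\kappa_s$. Because of the truncation by weight, its components have degree at most $n-1$. In these degrees $H^*(M_T,C)$ has as a basis the Thom classes $\eta_i$ of the $N_i$. The value of the obstruction on the $i$-th normal disc is $\pm g_*\bar\sigma_i$. For $s\le m-2$ the obstruction therefore vanishes, and the induction continues. For $s=m-1$ we get $f^*\kappa_{m-1}=\sum\pm\eta_i\otimes l_i$. Since $\eta_i$ is Poincar\'e dual to $\sigma_i$, and $f^*A_1$ takes the value $\pm x_i$ on $\sigma_i$, the formula for $J$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sharp}(2)]
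The elements $J(M_T,f)$ lie in $D_{x_1\cdots x_m}$ by Lemma \ref{L:J}. As $T$ varies, the brackets $l_m$ span $L_{x_1\cdots x_{m-1}}$, so by Lemma \ref{L:basic}(1) these elements span $D_{x_1\cdots x_m}$. The map $\widetilde W\to W$ that sends each factor to its letter takes this space onto $D_\alpha$, by Lemma \ref{L:basic}(2), and $D_\alpha\ne0$. So for some $T$ the composite $f\colon M_T\to B_{m-2}(W)$ has $J\ne0$.

For each letter $y$ of $\alpha$ choose one leaf over $y$, and call its sphere $\sigma_y$. For every other leaf $x_j$ over $y$, form the connected sum of a parallel copy of $\sigma_y$ with $-\sigma_j$, along an arc in the homotopy class given by the base paths. All spheres have codimension at least $2$, so we obtain framed embedded spheres, disjoint from one another and from the $\sigma_y$. Their images in $B_{m-2}(W)$ are null-homotopic. Let $M$ be the result of surgery on all of them. The map $f$ extends over the trace of the surgery, so $M$ has a map, again called $f$, with $J(M,f)\ne0$ and $f_*\sigma_y=y$.

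The classes $\sigma_y-\sigma_j$ are part of a basis of $H_*(M_T;\Z)$ and have dimension less than $n/2$. Surgery on a primitive class of dimension $d<n/2$ divides $H_d$ by that class, replaces $H_{n-d}$ by the kernel of intersection with it, and changes no other homology group. This follows from the exact sequences of the two manifolds relative to the exterior of the sphere. So $M$ has the integral homology groups of the connected sum of the $S^{\deg y}\times S^{n-\deg y}$, one for each letter $y$ of $\alpha$. If $b_1=0$, then $M$ is simply connected by Lemma \ref{L:tree}(3), since the surgeries have codimension at least $3$.

Write $[f^*A_1]=\sum\xi_y\otimes y$ and let $\eta_y$ be Poincar\'e dual to $\sigma_y$. The $\sigma_y$ are framed and disjoint, so all products $\eta_y\eta_{y'}$ vanish, and $\int\xi_y\eta_{y'}=\pm\delta_{yy'}$. Hence the $\xi_y$ and $\eta_y$ are independent, and by counting they form a basis of the cohomology in degrees $0<j<n$. As $m\ge4$, the element $\kappa_2=\frac12[A_1,A_1]$ is exact in $\mathcal C_{m-2}$, so $\xi_y\xi_{y'}=0$ whenever this product has degree less than $n$. Among any three basis elements two are of the same kind. So all triple products vanish, and $M$ is not formal by Lemma \ref{L:J}.

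Since $\alpha$ has no two factors of complementary degrees, $b_j(M)\le b_j$ for $j\ne n/2$. If $n$ is even, $b_{n/2}(M)$ is $2$ or $0$ according as $\alpha$ has a letter of degree $n/2$ or not. As $b_{n/2}$ is even, $b_{n/2}-b_{n/2}(M)$ is even and nonnegative. We therefore reach the given Betti numbers by connected sums with products $S^j\times S^{n-j}$. Triple products still vanish, and composing $f$ with the collapse onto $M$ preserves $J$, so Lemma \ref{L:J} still applies. The statement on connectivity follows from the Hurewicz theorem.
\end{proof}

\section{Examples}\label{S:ex}

We first read off some consequences of the criterion, and then show that the parity hypothesis in Theorem \ref{T:sharp} is needed.

\begin{example}
Let $x,y,v$ be the three letters of lowest degree, and let $p\le q\le r$ be their degrees, a missing letter having degree $\infty$. An admissible monomial of least weight is $x^2y^2$ if $p\equiv q\pmod2$, and one of $x^2yv$, $x^3y^2$ otherwise. So a manifold is formal if
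\[
n\le\begin{cases}2p+2q-2&\text{for } p\equiv q\pmod 2,\\ \min\{2p+q+r-2,\ 3p+2q-3\}&\text{for } p\not\equiv q\pmod 2.\end{cases}
\]
The second bound is never smaller than $2p+2q-2$. Miller's theorem is the case $p\ge k+1$, and Cavalcanti's is the case $p=k+1$, $q\ge k+2$.
\end{example}

\begin{proof}[Proof of Corollary \ref{C:next}]
Let $x$ be the letter of weight $k$. We write $y,y',y''$ for letters of weight $k+1$, not necessarily distinct, and $v$ for a letter of weight $k+2$. An admissible monomial has at least two factors different from $x$. In weight $4k+2$ this leaves only $x^2yy'$, which is admissible exactly when $y\ne y'$. In weight $4k+3$ it leaves $x^2yv$, $xyy'y''$ and, if $k=1$, $x^3yy'$. The first and third are always admissible, and the second is admissible unless $y=y'=y''$. Neither dimension is divisible by $4$, so Theorems \ref{T:formal} and \ref{T:sharp} give the result.
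\end{proof}

\begin{example}
The criterion is not merely an upper bound on the dimension. Let $p\ge2$ and $n>2p$, and suppose that $b_p=b_{n-p}=2$ are the only nonzero Betti numbers apart from $b_0$ and $b_n$. A nonformal manifold exists exactly when $m=(n-3)/(p-1)$ is an integer with $m\ge4$, $m\ne5$, and $m\ne7$ if $p$ is odd. For $p=3$ these are the dimensions $11$, $15$ and all odd $n\ge19$.
\end{example}

\begin{example}\label{E:b1}
Let $b_1>0$, $n\ge5$ and $\chi$ be even. By Lemma \ref{L:b1}, a nonformal manifold exists exactly when $n-3$ is a sum of numbers $j-1$ with $j\geq 2$ and $b_j>0$, repetitions allowed. In particular one exists whenever $b_2>0$.

For $n=4$ there are admissible monomials of weight $1$ as soon as $b_1\ge2$ and $b_2\ge1$, but they are critical only if $b_2\ge2$. So every $4$-manifold with $b_2=1$ is formal, and the proviso in the definition cannot be omitted.
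\end{example}

The last example uses the following realization theorem.

\begin{theorem}[Sullivan \cite{Su}, Barge \cite{Ba}]\label{T:SB}
Let $H$ be a rational Poincar\'e duality algebra of dimension $4j>4$ with $H^1=0$, with a chosen fundamental class and classes $p_i\in H^{4i}$. Suppose that the intersection form is equivalent over $\Q$ to a sum of terms $\pm t_i^2$, and that some closed oriented smooth manifold has the same signature and the same Pontryagin numbers as these data. Then $H$ is the cohomology of a simply connected manifold.
\end{theorem}

\begin{example}\label{E:88}
Let $n=88$. Let $b_j=1$ for $j=0,8,16,24,31,57,64,72,80,88$, let $b_{44}$ be odd, and let the other Betti numbers be zero. We show that this sequence has a critical monomial, that it belongs to a manifold for a suitable value of $b_{44}$, and that all manifolds with these Betti numbers are formal. The use of $2$-adic valuations in the signature formula follows Fowler and Su \cite{FS}.

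Call the letters of weights $7,15,23,30,56$ respectively $x,y,e,u^*,u$, and let $z$ stand for any letter of weight $43$. The remaining weights are $63$, $71$ and $79$. The monomials of weight $85$ and length at least $4$ are $x^{10}y$, $x^6z$ and $x^2yu$. Only the last is admissible. It is critical, and $D_{x^2yu}\cong L_{x^2y}$ is one-dimensional.

Let $s_i=2^{2i}(2^{2i-1}-1)|B_{2i}|/(2i)!$, where $B_{2i}$ is the Bernoulli number. Its $2$-adic valuation is one less than the number of ones in the binary expansion of $i$. By \cite[\S1]{Hi}, for distinct $i,j,h$ the coefficients of $p_i$, $p_ip_j$, $p_i^2$ and $p_ip_jp_h$ in Hirzebruch's $L$-polynomials are
\[
s_i,\qquad s_is_j-s_{i+j},\qquad \tfrac12(s_i^2-s_{2i}),
\]
\[
s_is_js_h-s_is_{j+h}-s_js_{i+h}-s_hs_{i+j}+2s_{i+j+h}.
\]
So in dimension $88$ the monomials with one or two factors have coefficients of positive valuation, while the coefficient of $p_2p_4p_{16}$ is a $2$-adic unit.

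The matrix of Pontryagin numbers of the products of the spaces $\C P^{2i}$ has odd determinant, being triangular with odd diagonal in a suitable integral basis \cite[\S16]{MS}. Hence there is an $88$-manifold whose only nonzero Pontryagin number is $p_2p_4p_{16}$, with an odd value. Its signature $\sigma$ is odd. Let $H$ be the connected sum of $H^*(S^8\times S^{16}\times S^{64})$, $H^*(S^{31}\times S^{57})$ and $|\sigma|$ copies of $\Q[t]/(t^3)$ with $\deg t=44$, oriented so as to have signature $\sigma$. Take $p_2,p_4,p_{16}$ to be suitable multiples of the generators of the first summand, and the other $p_i$ to be zero. Theorem \ref{T:SB} gives a manifold with our Betti numbers and $b_{44}=|\sigma|$.

Now let $M$ be any manifold with these Betti numbers. Its signature is odd, so some Pontryagin number with at least three factors is nonzero. Thus $M$ has a nonzero product of three classes of positive degree in $H^{88}$, and their degrees must be $(8,16,64)$ or $(8,8,72)$. In a Lie model as in Proposition \ref{P:normal}, this means that $\del_2e$ is a nonzero multiple of $[x,y]$, or that $\del_2y$ is a nonzero multiple of $[x,x]$. For reasons of weight, $\del_2x=\del_2u^*=0$.

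By Lemma \ref{L:basic}(1), applied to $uxe$ or to $uy^2$, there is a derivation $\psi$ of weight $0$ with $\psi(W)\subset L_2$ and $\psi\omega=\psi\tau=0$, such that $\psi u^*=[x,e]$ in the first case and $\psi u^*=[y,y]$ in the second. In either case $[\psi,\del_2]u^*$ is a nonzero multiple of $[x,[x,y]]$. As $[\psi,\del_2]$ kills $\omega$, the tensor $\Phi([\psi,\del_2])$ spans $D_{x^2yu}$. So $\del_3+\lambda[\psi,\del_2]=0$ for some $\lambda\in\Q$. The differential $e^{\lambda\psi}\del e^{-\lambda\psi}$ still sends $\tau$ to $\omega$, and it has no cubic part. By Propositions \ref{P:adm} and \ref{P:normal} it has no longer parts either. Hence $M$ is formal.
\end{example}

\begin{remark}
Let $n\ge8$ be divisible by $4$, and take $b_1=2$, $b_2=b_{n/2}=1$ and $b_j=0$ for $2<j<n/2$. A nonformal manifold with these Betti numbers exists if and only if there is an $n$-dimensional rational projective plane, that is, a simply connected manifold with cohomology $\Q[t]/(t^3)$. In one direction, apply Theorem \ref{T:SB} to the cohomology in degrees divisible by $4$. In the other, carry out the construction of Section \ref{S:sharp} with $b_{n/2}=0$ and add the plane as a connected summand; Lemma \ref{L:J} still applies. Which dimensions carry such a plane is a delicate arithmetic question, studied in \cite{FS,KS}.
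\end{remark}

\end{document}
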